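\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\newterm}{\textsf}
\newcommand{\Db}{\op{D}^{\op{b}}}
\newcommand{\Dabs}{\op{D}^{\op{abs}}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cone}{\op{Cone}}

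\title{Fano Hosts for Toric Landau-Ginzburg Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the derived category of a semiprojective toric gauged Landau-Ginzburg model with nonnegative R-charge, nondegenerate potential, and proper critical locus is an admissible subcategory of the derived category of a smooth rational Fano variety. This applies to the fractional Calabi-Yau categories of Favero and Kelly with general coefficients, and to all Berglund-H\"ubsch-Krawitz orbifolds. The same holds for smooth nondegenerate complete intersections in projective toric Deligne-Mumford stacks. For ample, globally generated line bundles, nondegeneracy is not needed. Although the models are orbifolds, the Fano varieties have no orbifold points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

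A triangulated category with Serre functor $S$ is \newterm{fractional Calabi-Yau} (FCY) if $S^b\cong[a]$ for some integers $a$ and $b>0$. The basic examples have two descriptions. Let $w$ be a form of degree $d<n$ in $n$ variables that defines a smooth hypersurface $X\subset\PP^{n-1}$. Kuznetsov found an FCY component in $\Db(X)$ (see \cite{Kuz}), and Orlov \cite{Orl09} identified it with the factorization category $\Dabs[\A^n,\gm,w]$. So one category comes both from a Landau-Ginzburg (LG) model and from a smooth Fano variety.

Favero and Kelly \cite{FK} developed the first description into a general construction. In particular, they attach FCY categories to $\mathbb{Q}$-Gorenstein cones \cite[Theorem 1.7]{FK}. One of their two guiding questions is when such a category occurs as an admissible subcategory of the derived category of a variety. They give sufficient conditions on the cone, under which the ambient space is a complete intersection in a toric stack. In this paper we show that, for nondegenerate potentials, no such condition is needed, and that the ambient space can be taken to be a smooth Fano variety.

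\begin{definition}
A \newterm{Fano host} for a triangulated category $\mathcal T$ is a smooth connected projective variety $F$ with $-K_F$ ample, together with an exact fully faithful functor $\mathcal T\to\Db(F)$ whose image is admissible.
\end{definition}

The terminology comes from Bondal's question of whether the derived category of every smooth projective variety has a Fano host; see \cite[Question 1.1]{KL}. Kiem, Kim, Lee, and Lee \cite{KKLL} answered it for complete intersections in projective space. Further known cases include many K3 surfaces \cite{Ara}, and general Enriques surfaces and certain degeneracy loci \cite{Tuf}. Once weights or finite groups are present, the construction of \cite{KKLL} produces a stack. Kiem and Lee \cite{KL} obtained Fano \emph{orbifolds} in this way for weighted complete intersections and for various quotients, and left open whether smooth hosts exist for their examples.

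\subsection{Main Results}

A \newterm{toric LG model} $(U,G,w)$ consists of a diagonalizable group $G$ acting linearly on $\A^n$, a polynomial $w$ that is semi-invariant with respect to a character $\chi$, and a generic semistable locus $U\subseteq\A^n$ for $\ker\chi$. We require the R-charge to be nonnegative; see Definition~\ref{def:model}. All the models in \cite[Theorem 1.7]{FK} with nonzero potential are of this kind. The word \newterm{nondegenerate} refers to the Newton polytope (Definition~\ref{def:nondeg}). A general polynomial with any prescribed set of monomials is nondegenerate.

\begin{theorem}[=Theorem~\ref{thm:LG}]\label{intro:LG}
Let $(U,G,w)$ be a toric LG model. Assume that $w$ is nondegenerate and that the critical locus $[\partial w/\ker\chi]$ is proper. Then
\[
\Dabs[U,G,w]
\]
has a rational Fano host.
\end{theorem}

The model need not have a geometric phase, and the action need not be faithful. There is a parallel statement for complete intersections.

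\begin{theorem}[=Theorem~\ref{thm:CI}]\label{intro:CI}
Let $\cX$ be a projective toric Deligne-Mumford stack, and let $\cZ=Z(f_1,\ldots,f_t)\subset\cX$ be smooth of codimension $t\geq1$. Assume one of the following:
\begin{enumerate}
\item the polynomial $p_1f_1+\cdots+p_tf_t$, with new variables $p_i$, is nondegenerate;
\item each $f_i$ is a section of an ample, globally generated line bundle.
\end{enumerate}
Then $\Db(\cZ)$ has a rational Fano host.
\end{theorem}

Two obstacles have to be removed. The first is the stabilizers. We pass to a projective bundle on which all ages exceed one. A toric resolution of its coarse space then has positive discrepancies, so the derived category grows when we resolve.

The second obstacle is that, after resolving, the hypersurface of interest is no longer ample and its anticanonical class may be negative on many curves. We repeat each Cox coordinate many times and apply a separate Cayley trick to each block of new coordinates. This adds an arbitrarily ample class to the anticanonical class.

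The tools are known. We use the wall-crossing theorem of Ballard, Favero, and Katzarkov \cite{BFK}, following a path through the secondary fan as in \cite{FK}. That positive discrepancies give embeddings of toric derived categories is due to Kawamata \cite{Kaw}. Enlarging the ambient space before applying the Cayley trick is the idea of \cite{KKLL}. Repeating Cox coordinates is the simplicial wedge construction of toric topology \cite{BBCG}. Without the Fano condition, embeddings of derived categories of smooth proper Deligne-Mumford stacks into those of smooth projective varieties were constructed in \cite{BLS}.

We do not settle Bondal's question in general, nor the LG form of Kawamata's conjecture \cite[Conjecture 1.5]{FK}. Nonabelian groups are not treated, and degenerate equations are treated only in the ample case. The hosts have large dimension, and we do not describe the orthogonal complement.

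\subsection{Examples}

Section~\ref{sec:examples} applies the theorems to three classes:
\begin{itemize}
\item graded matrix factorizations of quasi-homogeneous singularities, including every invertible polynomial with every diagonal symmetry group;
\item general Batyrev-Borisov Calabi-Yau orbifolds, and weighted complete intersections;
\item free quotients such as the classical Godeaux surface, one of the cases left open in \cite{KL}.
\end{itemize}

\subsection{Plan of Paper}

Section~\ref{sec:background} fixes notation and states the results that we quote. Section~\ref{sec:hyper} embeds the category of an LG model into that of a hypersurface in a toric stack. Section~\ref{sec:stacks} replaces the stack by a smooth toric variety. Section~\ref{sec:Fano} constructs the Fano variety and proves Theorems~\ref{intro:LG} and~\ref{intro:CI}. Section~\ref{sec:examples} contains the examples.

\section{Toric Landau-Ginzburg Models and Wall Crossings}\label{sec:background}

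We work over $\C$. We write $\Db$ for the bounded derived category of coherent sheaves, and $\Dabs[U,G,w]$ for the idempotent complete absolute derived category of coherent factorizations, as in \cite[\S2.1]{FK}. The symbol $\hookrightarrow$ denotes an exact, $\C$-linear, fully faithful functor. Zero loci carry their scheme structure. Our reference for toric geometry is \cite{CLS}.

\subsection{Toric Stacks}\label{subsec:stacks}

Let $G$ be a diagonalizable group with character group $\widehat G$, written additively. Let $G$ act on $\A^n$ so that the coordinate $x_i$ has degree $\chi_i\in\widehat G$. The semistable locus of $\theta\in\widehat G_\R$ is
\[
U_\theta=\{x\in\A^n \mid \theta\in\Cone(\chi_i \mid x_i\neq0)\}.
\]
A \newterm{wall} is a hyperplane of $\widehat G_\R$ spanned by some of the $\chi_i$. We call $\theta$ \newterm{generic} if it lies on no proper subspace spanned by some of the $\chi_i$.

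If $\theta$ is generic and $U_\theta\neq\emptyset$, we call $\cX=[U_\theta/G]$ a \newterm{semiprojective toric stack}. It is a smooth separated Deligne-Mumford stack. Its coarse space is a simplicial toric variety that is projective over $\op{Spec}\C[x]^G$, and $\cX$ is \newterm{projective} if the coarse space is.

The variables that vanish nowhere on $U_\theta$ have linearly independent degrees. Setting them equal to $1$, and replacing $G$ by the common kernel of their degrees, does not change $\cX$. Except during a wall crossing, we present toric stacks without such variables. The sections of $\cO(L)$, for $L\in\widehat G$, are then the polynomials of degree $L$. If $L$ is ample, then $U_L=U_\theta$.

We use two operations on semiprojective toric stacks. In both, the new group is $G\times\gm$, and the new stability parameter is a generic point close to $(\theta,\epsilon)$ with $0<\epsilon\ll1$.
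\begin{itemize}
\item A split projective bundle is obtained by giving $x_i$ degree $(\chi_i,0)$ and adding fiber coordinates with degrees of the form $(\alpha,1)$.
\item The blow-up of $\{x_j=0,\ j\in J\}$ is obtained by adding a variable $e$ of degree $(0,-1)$, giving $x_j$ degree $(\chi_j,1)$ for $j\in J$, and giving the other $x_i$ degree $(\chi_i,0)$. The blow-down substitutes $ex_j$ for $x_j$ when $j\in J$.
\end{itemize}

\begin{definition}\label{def:model}
Let $G$ act on $\A^n$ as above, and let $\chi\in\widehat G$ have infinite order. A \newterm{toric LG model} is a triple $(U,G,w)$ such that
\begin{enumerate}
\item $w$ is a nonzero polynomial of degree $\chi$;
\item $U\neq\emptyset$ is the semistable locus of a generic parameter for the group $\ker\chi$;
\item the R-charge is nonnegative, meaning that $-\chi\notin\Cone(\chi_1,\ldots,\chi_n)$.
\end{enumerate}
We write $\partial w\subseteq U$ for the critical locus.
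\end{definition}

Condition (3) says that no monomial has degree a negative multiple of $\chi$. In the models of \cite[Theorem 1.7]{FK}, the $\ker\chi$-invariant monomials correspond to the lattice points $m$ of the dual cone, and their weights are $\sum_{v\in R}\langle m,v\rangle\geq0$. So (3) holds for those models.

Euler's formula gives $\partial w\subseteq Z(w)$. If $[\partial w/\ker\chi]$ is proper, then $\Dabs[U,G,w]$ is smooth and proper, by \cite[Theorem 1.2]{FK} and its proof. The derived category of a smooth proper Deligne-Mumford stack is also smooth and proper \cite{BLS}. Such categories are saturated, so any fully faithful functor from one of them to the derived category of a smooth projective variety has admissible image \cite{BK,BV}. We therefore only need to construct fully faithful functors.

\subsection{Comparison Theorems}

In the first two statements, $G$ is a reductive group acting on a smooth quasi-projective variety $V$. The first is due to Isik \cite{Isik} and Shipman \cite{Shi} in case (1) and to Kn\"orrer in case (2). The equivariant forms are due to Hirano.

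\begin{theorem}[\cite{Hir}]\label{thm:Knorrer}
\leavevmode
\begin{enumerate}
\item Let $f$ be a semi-invariant function of degree $L$ on $V$ that is not a zero divisor. Let $p$ be a coordinate on $\A^1$ of degree $-L$, scaled with weight one by an extra $\gm$. Then
\[
\Db([Z(f)/G])\cong\Dabs[V\times\A^1,G\times\gm,pf].
\]
\item Let $w\colon V\to\A^1$ be flat and semi-invariant of degree $\chi$. If $u$ and $v$ are new variables whose degrees add up to $\chi$, then
\[
\Dabs[V,G,w]\cong\Dabs[V\times\A^2,G,w+uv].
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Cayley trick; {\cite[Proposition 2.10 and Remark 2.9]{Orl06}}]\label{thm:Cayley}
Let $(s_1,\ldots,s_t)$, with $t\geq2$, be a regular section of a sum of line bundles on $[V/G]$, with zero locus $\cZ$. Let $\cY$ be the hypersurface $\sum p_is_i=0$ in the associated $\PP^{t-1}$-bundle. Then $\Db(\cZ)\hookrightarrow\Db(\cY)$. If $\cZ$ is smooth, so is $\cY$.
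\end{theorem}

The last sentence is the Jacobian criterion. The next statement is the diagonal case of the theorem on elementary wall crossings, which is also recalled in \cite[\S3 and \S5]{FK}.

\begin{theorem}[{\cite[Theorem 3.5.2]{BFK}}]\label{thm:wall}
Let a diagonalizable group $G$ act on $\A^n$ with degrees $\chi_i$. Let $\theta_\pm$ be generic, and suppose that the segment joining them meets exactly one wall. Write this wall as $\lambda^\perp$, where $\lambda$ is a one-parameter subgroup with $\langle\lambda,\theta_+\rangle>0$. Let $G$ act diagonally on a further affine space $\A^l$, $l\geq0$, with $\lambda$ acting trivially. Let an extra $\gm$ act diagonally on $\A^n\times\A^l$, and let $W$ be a $G$-invariant polynomial of $\gm$-weight one. If $\langle\lambda,\sum_i\chi_i\rangle\geq0$, then
\[
\Dabs[U_{\theta_-}\times\A^l,G\times\gm,W]\hookrightarrow\Dabs[U_{\theta_+}\times\A^l,G\times\gm,W].
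\]
\end{theorem}

\subsection{Two Smoothness Conditions}

For a Laurent polynomial $f$ and a face $\Gamma$ of its Newton polytope, let $f_\Gamma$ be the sum of the terms whose exponents lie in $\Gamma$.

\begin{definition}[cf.\ \cite{Kho}]\label{def:nondeg}
A nonzero Laurent polynomial $f$ is \newterm{nondegenerate} if, for every nonempty face $\Gamma$, including the whole polytope, $f_\Gamma$ and $df_\Gamma$ have no common zero in the torus.
\end{definition}

By Bertini's theorem, this holds for general coefficients. It is unaffected by multiplication by a monomial, and by pullback along a surjective homomorphism of tori. For a homogeneous polynomial $f$ on a toric stack, it therefore depends only on the function $f/\mu$ on the dense torus of the coarse space, where $\mu$ is any monomial of $f$. In particular, it is preserved by toric birational modifications and by pullback to split projective bundles.

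\begin{definition}
Let $f\neq0$ be a polynomial of degree $L$ on a projective toric stack. We say that $f$ is \newterm{strongly smooth} if $\cO(L)$ is globally generated and $f$ and $df$ have no common zero in $U_L$.
\end{definition}

If $L$ is ample and globally generated, this just says that the hypersurface is smooth. In general $U_L$ can be larger than $U_\theta$.

When $\cO(L)$ is globally generated on a projective toric stack, consider the polytope
\[
P_L=\Big\{a\in\R_{\geq0}^n \ \Big|\ \sum a_i\chi_i=L\Big\}.
\]
At each torus-fixed point exactly one monomial of degree $L$ is nonzero, and the exponents of these monomials are the vertices of $P_L$. The points of $P_L$ supported in a given set of indices form a face. Hence $x\in U_L$ if and only if one of these vertex monomials is nonzero at $x$.

\begin{lemma}\label{lem:nondeg}
Let $f$ be a nondegenerate polynomial of degree $L$ on a projective toric stack. If the monomials of $f$ generate $\cO(L)$, then $f$ is strongly smooth.
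\end{lemma}

\begin{proof}
The hypothesis forces every vertex monomial to occur in $f$. Let $x\in U_L$ be a zero of $f$. The monomials of $f$ that are nonzero at $x$ are those of a nonempty face $\Gamma$. Let $x'$ be obtained from $x$ by replacing each zero coordinate by $1$. Then $f_\Gamma(x')=0$, so $\partial_jf_\Gamma(x')\neq0$ for some $j$. The variable $x_j$ occurs in $f_\Gamma$, so it is nonzero at $x$. It follows that $\partial_jf(x)=\partial_jf_\Gamma(x')\neq0$.
\end{proof}

\section{From Landau-Ginzburg Models to Hypersurfaces}\label{sec:hyper}

In Orlov's theorem \cite{Orl09}, the LG category embeds into that of the hypersurface when the hypersurface is Fano. Adding quadratic terms to the potential preserves the LG category and puts us in that range. The same argument works across any number of walls.

\begin{proposition}\label{prop:hyper}
Let $(U,G,w)$ be a toric LG model with $[\partial w/\ker\chi]$ proper. For $m\gg0$, the polynomial
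\[
f=w+u_1v_1+\cdots+u_mv_m
\]
defines a smooth hypersurface $\cY$ in a semiprojective toric stack, and
\[
\Dabs[U,G,w]\hookrightarrow\Db(\cY).
\]
If $w$ is nondegenerate, so is $f$.
\end{proposition}

\begin{proof}
Enlarge $\widehat G$ by adjoining an element $\psi$ with $2\psi=\chi$. This extends $G$ by a copy of $\mu_2$ that acts trivially on $U$. The old factorization category is a direct summand of the new one, so we may assume that $\psi\in\widehat G$.

Give $u_i$ and $v_i$ degree $\psi$. Add a variable $p$ of degree $-\chi$, scaled with weight one by an extra $\gm$, and consider the potential $pf$ on $\A^{n+2m+1}$.

Write $U=U_\theta$ with $\theta\in\widehat G_\R/\R\chi$. Choose a lift $\tilde\theta$ and put $\theta(s)=\tilde\theta+s\chi$. The walls for $\A^{n+2m+1}$ are spanned by subsets of $\{\chi_1,\ldots,\chi_n,\chi\}$, so they do not depend on $m$. Since $\theta$ is generic, the line $\theta(s)$ misses all walls that contain $\chi$. After a small change of $\theta$, it meets the other walls one at a time. Write each of these as $\lambda^\perp$ with $\langle\lambda,\chi\rangle>0$. The sum of all the degrees is
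\[
\chi_1+\cdots+\chi_n+(m-1)\chi,
\]
and for $m\gg0$ it pairs positively with each of these finitely many $\lambda$. By Theorem~\ref{thm:wall}, the factorization category for $s\ll0$ embeds into the one for $s\gg0$. We now identify both.

Let $s\ll0$. A semistable point with $p=0$ would stay semistable as $s\to-\infty$. This would give $-\chi\in\Cone(\chi_1,\ldots,\chi_n,\chi)$, contrary to Definition~\ref{def:model}(3). A point with $p\neq0$ is semistable exactly when $x\in U$. So the semistable locus is $U\times\A^{2m}\times\gm$. Setting $p=1$ identifies its category with $\Dabs[U\times\A^{2m},G,f]$, which is $\Dabs[U,G,w]$ by Theorem~\ref{thm:Knorrer}(2).

Let $s\gg0$. Suppose that $\theta(s)$ lies in the cone spanned by $-\chi$ and some other degrees. Then $\theta(s')$ lies in the cone spanned by those other degrees for some $s'\geq s$. No wall separates $\theta(s)$ from $\theta(s')$, so $\theta(s)$ lies in that cone too. The semistable locus is therefore $U^+\times\A^1$, where $U^+\subseteq\A^{n+2m}$ is the semistable locus of $\theta(s)$. By Theorem~\ref{thm:Knorrer}(1), its category is $\Db(\cY)$ for $\cY=Z(f)\subset[U^+/G]$.

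Suppose that $\cY$ has a singular point. It is of the form $(x,0,0)$ with $dw(x)=0$. We have $\theta(s)\in\Cone(\chi_i\mid x_i\neq0)$ for all large $s$. Hence $x\in U$, and $\chi$ lies in the same cone. So some monomial of degree $c\chi$, with $c>0$, is nonzero at $x$. This monomial is a regular function on the proper stack $[\partial w/\ker\chi]$, yet it takes infinitely many values on the orbit $G\cdot x\subseteq\partial w$. This is a contradiction.

Finally, let $w$ be nondegenerate. A face polynomial of $f$ is either a face polynomial of $w$ or contains a term $u_iv_i$. In the second case its derivative with respect to $u_i$ is $v_i$, which has no zero in the torus.
\end{proof}

\section{From Toric Stacks to Toric Varieties}\label{sec:stacks}

\subsection{Removing the Base Locus}

We first arrange that the line bundle of the hypersurface descends to the coarse space.

\begin{proposition}\label{prop:base}
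Let $\cY=Z(f)$ be a smooth hypersurface in a semiprojective toric stack $\cX$, and assume that no variable divides $f$. There is a sequence of toric blow-ups $\cX'\to\cX$ such that the strict transform $\cY'=Z(f')$ is smooth, the monomials of $f'$ have no common zero on $\cX'$, and
\[
\Db(\cY)\hookrightarrow\Db(\cY').
\]
\end{proposition}

\begin{proof}
Write $\cX=[U/G]$, and let $\mathfrak b\subseteq\cO_U$ be generated by the monomials of $f$. Its zero locus lies in $Z(f)$ and has codimension at least two.

Consider the blow-up of a coordinate substack contained in $Z(\mathfrak b)$, with exceptional variable $e$. Since $\cY$ is smooth and contains the center, $f$ pulls back to $ef_1$, where $f_1$ defines the strict transform $\cY_1$. No variable divides $f_1$, and the monomials of $f_1$ generate $e^{-1}\mathfrak b$. The map $\cY_1\to\cY$ is the blow-up of a smooth center. Hence $\cY_1$ is smooth and the pullback $\Db(\cY)\to\Db(\cY_1)$ is fully faithful.

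It remains to see that finitely many such steps make $\mathfrak b$ trivial. We use order reduction for the marked ideal $(\mathfrak b,1)$ \cite[Theorem 3.69]{Kol}. It gives a finite sequence of blow-ups, each with a smooth center in the zero locus of the current ideal. After each blow-up the ideal is divided once by the exceptional divisor, and the last ideal is trivial. The sequence commutes with smooth morphisms, so it is equivariant for $\gm^n$. Its centers are thus disjoint unions of coordinate substacks, which we blow up one at a time.
\end{proof}

\subsection{Removing the Stabilizers}

\begin{proposition}\label{prop:destack}
Let $\cX$ be a semiprojective toric stack. Let $f\neq0$ be a section of a globally generated line bundle $\cO(L)$, with zero locus $\cY$. There are a split projective bundle $\mathcal P\to\cX$, with coarse space $X$, and a projective toric resolution $\pi\colon M\to X$ such that
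\[
\Db(\cY)\hookrightarrow\Db(Z(f_M)).
\]
Here $f_M$ is obtained by pulling $f$ back to $\mathcal P$, descending to $X$, and pulling back to $M$. If $\cX$ is projective and $f$ is strongly smooth, then $f_M$ is strongly smooth.
\end{proposition}

\begin{proof}
\emph{Step 1: the projective bundle.}
Write $\cX=[U/G]$, and let $B$ bound the orders of the stabilizers. Choose $m>B$ and a finite generating set of $\widehat G$ that contains $0$. Let $\mathcal P$ be the projective bundle that has $m$ fiber coordinates of degree $(\alpha,1)$ for each $\alpha$ in this set.

Any element $(g,t)\neq1$ of $G\times\gm$ has $\alpha(g)t\neq1$ for some $\alpha$ in the set. It therefore acts nontrivially on at least $m$ coordinates. In particular, the action is faithful. If $(g,t)$ fixes a semistable point, then $g$ fixes a point of $U$ and $t=\alpha(g)^{-1}$ for some $\alpha$. So $(g,t)$ has order at most $B$.

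Let $\Sigma$ be the fan of $X$, and let $v_i$ be the lattice vector attached to the $i$th coordinate of $\mathcal P$. We claim that
\begin{equation}\label{eq:age}
\sum a_i>1
\end{equation}
whenever $v=\sum a_iv_i$ is a nonzero lattice point of a cone of $\Sigma$, written in the generators of that cone, and $v$ is not one of the $v_i$. This is clear if all the $a_i$ are integers. Otherwise, the diagonal matrix with entries $\exp(2\pi\sqrt{-1}\,a_i)$ is a nontrivial element of $G\times\gm$, and it fixes the points of the corresponding stratum. At least $m$ of the $a_i$ are then non-integers with denominator at most $B$, so $\sum a_i\geq m/B>1$.

In particular, the $v_i$ are primitive, and $\mathcal P$ is the Cox stack of $\Sigma$. Since $\cO(L)$ is globally generated, the stabilizers act trivially on its fibers. Hence its pullback to $\mathcal P$ descends to a line bundle on $X$, and $f$ descends to a section.

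\smallskip
\emph{Step 2: the resolution.}
Resolve $X$ by the standard algorithm \cite[Theorem 11.1.9]{CLS}. It is a sequence of star subdivisions, each at a primitive lattice point whose coordinates lie in $[0,1)$ with respect to the generators of a cone of the current fan. We obtain a projective morphism $\pi\colon M\to X$, with exceptional divisors $E_1,\ldots,E_r$, and
\[
\op{Pic}(M)_\R=\pi^*\op{Pic}(X)_\R\oplus\bigoplus_k\R E_k,
\qquad
K_M=\pi^*K_X+\sum_k\delta_kE_k.
\]
The discrepancy of the divisor attached to $\sum a_iv_i$ is $\sum a_i-1$. So every $\delta_k$ is positive, by \eqref{eq:age}.

\smallskip
\emph{Step 3: the wall crossings.}
Consider the Cox presentation of $M$. Its character group is $\op{Pic}(M)$, and the sum of the degrees of its variables is $-K_M$. An ample parameter gives the quotient $M$.

Now let $h$ be ample on $X$, and let all $c_k>0$. The effective invariant $\R$-divisors in the class $\pi^*h+\sum c_kE_k$ are the divisors $\pi^*D+\sum c_kE_k$, where $D$ is effective and invariant of class $h$. For this parameter, a point is therefore semistable exactly when its exceptional coordinates are nonzero and its other coordinates are semistable for $h$. The quotient stack is $\mathcal P$, and $f_M$ restricts to $f$.

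Choose $h$ so that $\pi^*h$ lies only on walls that contain all of $\pi^*\op{Pic}(X)_\R$. Choose a general $\pi$-ample class $-\sum b_kE_k$, and a general $s_0>0$ with $s_0\delta_k>b_k$ for all $k$. For small $\epsilon>0$, consider the path
\[
\theta(s)=\pi^*h+\epsilon\sum_k(s\delta_k-b_k)E_k,\qquad 0\leq s\leq s_0.
\]
The quotient is $M$ at $s=0$ and $\mathcal P$ at $s=s_0$. The path crosses walls transversally and one at a time. Since $\epsilon$ is small, every wall that it crosses contains $\pi^*\op{Pic}(X)_\R$. Write such a wall as $\lambda^\perp$, with $\lambda$ positive on the side of smaller $s$. Then
\[
\langle\lambda,-K_M\rangle=-\Big\langle\lambda,\sum_k\delta_kE_k\Big\rangle>0,
\qquad
\langle\lambda,\deg f_M\rangle=0.
\]
So Theorem~\ref{thm:wall} applies with $l=1$ and $W=pf_M$, and at each wall the category for larger $s$ embeds into the category for smaller $s$. Apply Theorem~\ref{thm:Knorrer}(1) at both ends. Since $\cY\times_\cX\mathcal P$ is a projective bundle over $\cY$, we get
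\[
\Db(\cY)\hookrightarrow\Db(\cY\times_\cX\mathcal P)\hookrightarrow\Db(Z(f_M)).
\]

\smallskip
\emph{Step 4: strong smoothness.}
Global generation is preserved throughout. Passing to $\mathcal P$ multiplies $U_L$ by an affine space and leaves $f$ unchanged. So it is enough to treat one star subdivision, at $\sum a_iv_i$ with $0\leq a_i<1$.

This subdivision adds a variable $e$. The monomials of the new degree are the $x^c e^{\sum a_ic_i}$, where $x^c$ has degree $L$. In particular, $\sum a_ic_i$ is an integer for each such $c$. The new polynomial is
\[
f'(x,e)=f(x_1e^{a_1},x_2e^{a_2},\ldots).
\]
Let $(x,e)$ be a zero of $f'$ at which some monomial of the new degree is nonzero.

If $e\neq0$, a choice of a root of $e$ gives a zero $(x_ie^{a_i})_i\in U_L$ of $f$. Some $\partial_jf$ is nonzero there, so $\partial_jf'(x,e)\neq0$.

If $e=0$, let $x^\circ$ be obtained from $x$ by setting to zero the coordinates with $a_i>0$. Then $x^\circ\in U_L$ and $f(x^\circ)=0$, so $\partial_jf(x^\circ)\neq0$ for some $j$. If $a_j$ were positive, some monomial $x^c$ of $f$ would have $\sum a_ic_i=a_j$, which is not an integer. Thus $a_j=0$, and $\partial_jf'(x,0)=\partial_jf(x^\circ)\neq0$.
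\end{proof}

\section{Fano Hosts}\label{sec:Fano}

\subsection{The Construction}

\begin{theorem}\label{thm:host}
Let $M$ be a smooth projective toric variety, and let $Y=Z(f)\subset M$ with $f$ strongly smooth. Then $\Db(Y)$ has a rational Fano host.
\end{theorem}

We begin with a reduction that is needed only for rationality. Regard $Y$ as the zero locus of $(f,s)$ in $M\times\PP^1$, where $s$ is a homogeneous coordinate on $\PP^1$. By Theorem~\ref{thm:Cayley}, we may replace $Y$ by the hypersurface $p_1f+p_2s=0$ in a $\PP^1$-bundle over $M\times\PP^1$. The new line bundle is globally generated. At a point that is semistable for it, either $p_2\neq0$, or else $p_1\neq0$ and $x\in U_L$. Differentiating with respect to $s$ in the first case, and with respect to $p_1$ and $x$ in the second, shows that the new polynomial is strongly smooth.

Rename the Cox coordinates $x_1,\ldots,x_n$, with $x_1=p_1$. Let $D_i$ be their degrees, and let $L=\deg f$. We may now assume:
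\begin{equation}\label{eq:linear}
\text{$x_1$ occurs in $f$, and no monomial of degree $L$ is divisible by $x_1^2$.}
\end{equation}

Some ample divisor on $M$ is a strictly positive combination of the $D_i$. We can therefore choose integers $N_i\geq3$ such that
\begin{equation}\label{eq:ample}
\sum_iN_iD_i-L\quad\text{is ample on }M.
\end{equation}
For each $i$, add variables $y_i=(y_{i1},\ldots,y_{iN_i})$ of degree $D_i$. We call $(x_i,y_i)$ the $i$th \newterm{block}. Let $\widetilde M$ be the quotient by the same torus with the same stability parameter. Semistability and stabilizers depend only on which blocks are nonzero. So $\widetilde M$ is a smooth projective toric variety, and every class that is ample on $M$ is ample on $\widetilde M$.

Let $z_{i1},\ldots,z_{iN_i}$ be coordinates on $\PP^{N_i-1}$, and put
\[
q_i=\sum_ky_{ik}z_{ik}.
\]
For disjoint subsets $I,J\subseteq[n]=\{1,\ldots,n\}$, define
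\[
W_{I,J}=\{y_i=0\text{ for }i\in I,\ \ q_j=0\text{ for }j\in J\}
\subseteq\widetilde M\times\prod_{j\in J}\PP^{N_j-1}.
\]
This is a locally trivial bundle of smooth toric varieties over $\prod_{j\in J}\PP^{N_j-1}$, so it is smooth and irreducible.

Let $\Lambda$ be the span of the monomials of degree $L$ that involve at least one $y_{ik}$. Choose a general $g\in\Lambda$, and set
\[
F_{I,J}=Z(f+g)\subset W_{I,J}.
\]
Thus $F_{[n],\emptyset}=Y$. The host will be
\[
F=F_{\emptyset,[n]}\subset W=W_{\emptyset,[n]}.
\]

\begin{lemma}\label{lem:smooth}
Each $F_{I,J}$ is a smooth divisor in $W_{I,J}$.
\end{lemma}

\begin{proof}
By Bertini's theorem, we only need to consider a point $P=(x,y,z)$ at which $f$ and all of $\Lambda$ vanish. Let $C$ be the set of indices of the nonzero blocks of $P$, and let $Q$ be the face of $P_L$ consisting of the points supported in $C$. Since $\cO(L)$ is globally generated on $M$, the face $Q$ is nonempty and its vertices are exponents of monomials. Let $A\subseteq C$ be the set of indices that are positive somewhere on $Q$.

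Each $i\in A$ occurs in a monomial of degree $L$ supported in $C$. If $y_i\neq0$ at $P$, we could replace the variables of this monomial by nonzero variables from the same blocks, using some $y_{ik}$. The result would be an element of $\Lambda$ that is nonzero at $P$. Hence
\begin{equation}\label{eq:A}
y_i=0\quad\text{and}\quad x_i\neq0\qquad\text{for all }i\in A.
\end{equation}

Let $x_A$ be obtained from $x$ by setting the coordinates outside $A$ to zero. Then $x_A\in U_L$ and $f(x_A)=f(x)=0$. By strong smoothness, $\partial_jf(x_A)\neq0$ for some $j$. In particular, there is a monomial $x^b$ of degree $L-D_j$ supported in $A$.

Let $x^c$ be any monomial of degree $L-D_j$ supported in $C$. Choose $a\in Q$ positive on all of $A$. For small $\epsilon>0$, the point $a+\epsilon(c-b)$ lies in $Q$. So $c$ is supported in $A$. Together with \eqref{eq:A}, this shows that a monomial in $x$ and $y$ of degree $L-D_j$ can be nonzero at $P$ only if it is a product of variables $x_i$ with $i\in A$. Therefore
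\[
\frac{\partial(f+g)}{\partial x_j}(P)=\partial_jf(x_A)\neq0.
\]
The equations of $W_{I,J}$ do not involve $x_j$, so $F_{I,J}$ is smooth of codimension one at $P$.
\end{proof}

\begin{lemma}\label{lem:Fano}
The variety $F$ is irreducible and rational, and $-K_F$ is ample.
\end{lemma}

\begin{proof}
Let $h_i$ be the hyperplane class of $\PP^{N_i-1}$. By adjunction,
\begin{align*}
-K_F&=\sum_i(N_i+1)D_i+\sum_iN_ih_i-\sum_i(D_i+h_i)-L\\
&=\Big(\sum_iN_iD_i-L\Big)+\sum_i(N_i-1)h_i.
\end{align*}
By \eqref{eq:ample}, this is the restriction of an ample class on $\widetilde M\times\prod_i\PP^{N_i-1}$.

Let $\mu=x_1\mu'$ be a monomial of $f$. The space $\Lambda$ contains $\mu(y_{11},\ldots,y_{n1})$ and $\mu(y_{12},\ldots,y_{n2})$. Since all $N_i\geq3$, their common zero locus has codimension at least two in $W$. So the linear system $\C f+\Lambda$ has no fixed component on $W$. The rational functions $y_{11}\mu'/(y_{12}\mu')$ and $y_{11}\mu'/f$ are algebraically independent: the first is nonconstant, and rescaling $y_1$ fixes the first and rescales the second. The linear system thus maps $W$ onto a variety of dimension at least two. By Bertini's irreducibility theorem, $F$ is irreducible.

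Solving $q_i=0$ for $z_{i1}$ gives a birational map from $W$ to $\widetilde M\times\prod_i\PP^{N_i-2}$. As $F$ is a general member of a system without fixed components, it is birational to the product of $\prod_i\PP^{N_i-2}$ with the zero locus of $f+g$ in the torus of $\widetilde M$. This torus has coordinates consisting of $t=x_1/y_{11}$ and of Laurent monomials that do not involve $x_1$. By \eqref{eq:linear},
\[
\frac{f+g}{y_{11}\mu'}=\alpha t+\beta,
\]
where $\alpha$ and $\beta$ are nonzero Laurent polynomials in the other coordinates. The zero locus is irreducible, so it is birational to the graph of $-\beta/\alpha$. Hence $F$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:host}]
Let $r\notin I\cup J$. The variables $y_r$ form a section of $\cO(D_r)^{\oplus N_r}$ on $F_{I,J}$ with zero locus $F_{I\cup\{r\},J}$. By Lemma~\ref{lem:smooth}, this locus has codimension $N_r$ in the smooth scheme $F_{I,J}$, so the section is regular. The associated hypersurface $q_r=0$ in $F_{I,J}\times\PP^{N_r-1}$ is $F_{I,J\cup\{r\}}$. Theorem~\ref{thm:Cayley} gives
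\[
\Db(F_{I\cup\{r\},J})\hookrightarrow\Db(F_{I,J\cup\{r\}}).
\]
Moving the indices from the first set to the second, one at a time, we obtain $\Db(Y)\hookrightarrow\Db(F)$. Lemmas~\ref{lem:smooth} and~\ref{lem:Fano} complete the proof.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proposition}\label{prop:assemble}
Let $\cY=Z(f)$ be a smooth hypersurface in a semiprojective toric stack $\cX$. Let $\mathcal T$ be a smooth and proper category with $\mathcal T\hookrightarrow\Db(\cY)$. Assume one of the following:
\begin{enumerate}
\item $f$ is nondegenerate, and no variable divides $f$;
\item $\cX$ is projective, and $\cO(\cY)$ is ample and globally generated.
\end{enumerate}
Then $\mathcal T$ has a rational Fano host.
\end{proposition}

\begin{proof}
In case (2), $f$ is strongly smooth. Apply Proposition~\ref{prop:destack} and then Theorem~\ref{thm:host}.

In case (1), apply Propositions~\ref{prop:base} and~\ref{prop:destack}. We obtain $\mathcal T\hookrightarrow\Db(Y)$, where $Y=Z(f_M)$ lies in a smooth semiprojective toric variety $M$. The polynomial $f_M$ is nondegenerate, and its monomials have no common zero on $M$. They define an equivariant morphism $\varphi\colon M\to\PP^r$.

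Embed $M$ equivariantly in a projective space, take the closure of the graph of $\varphi$, normalize, and resolve torically without changing the smooth locus. This gives a smooth projective toric variety $\overline M\supseteq M$ to which $\varphi$ extends. Then $f_M$ extends to a section of $\varphi^*\cO(1)$ whose monomials generate this bundle. By Lemma~\ref{lem:nondeg}, the extension is strongly smooth. Let $\overline Y$ be its zero locus, and let $j\colon Y\to\overline Y$ be the open immersion.

Let $E\in\Db(Y)$ lie in the image of $\mathcal T$. Since $\op{Hom}(E,E)$ is finite dimensional, an ideal of finite codimension in $\Gamma(M,\cO_M)$ annihilates the cohomology sheaves of $E$. As $M$ is projective over $\op{Spec}\Gamma(M,\cO_M)$, the support of $E$ is proper. Hence $\mathbf Rj_*E$ has coherent cohomology. The functor $\mathbf Rj_*$ is fully faithful, so $\mathcal T\hookrightarrow\Db(\overline Y)$. Now apply Theorem~\ref{thm:host}.
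\end{proof}

\begin{theorem}\label{thm:LG}
Let $(U,G,w)$ be a toric LG model. Assume that $w$ is nondegenerate and that $[\partial w/\ker\chi]$ is proper. Then $\Dabs[U,G,w]$ has a rational Fano host.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:hyper} with $m\geq2$. The polynomial $f$ is nondegenerate and contains the monomials $u_1v_1$ and $u_2v_2$, so no variable divides it. Proposition~\ref{prop:assemble}(1) applies.
\end{proof}

\begin{corollary}
Every fractional Calabi-Yau category $\Dabs[U_\Sigma,H,\bar w]$ given by \cite[Theorem 1.7]{FK}, with $\bar w$ nondegenerate, is an admissible subcategory of the derived category of a smooth rational Fano variety.\qed
\end{corollary}

\begin{theorem}\label{thm:CI}
Let $\cZ=Z(f_1,\ldots,f_t)$ be smooth of codimension $t\geq1$ in a projective toric stack $\cX$. Assume that either
\begin{enumerate}
\item $\sum p_if_i$ is nondegenerate, or
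\item each $f_i$ is a section of an ample, globally generated line bundle.
\end{enumerate}
Then $\Db(\cZ)$ has a rational Fano host.
\end{theorem}

\begin{proof}
Suppose that $t\geq2$. Theorem~\ref{thm:Cayley} embeds $\Db(\cZ)$ into the derived category of the smooth hypersurface $\sum p_if_i=0$ in a split projective bundle over $\cX$. No variable divides this equation, because $\cZ$ has codimension at least two. In case (2), its line bundle is ample and globally generated. Proposition~\ref{prop:assemble} applies in both cases.

Suppose that $t=1$. Case (2) is Proposition~\ref{prop:assemble}(2). In case (1), view $\cZ$ as $Z(f_1,s)\subset\cX\times\PP^1$, where $s$ is a homogeneous coordinate on $\PP^1$. The polynomial $p_1f_1+p_2s$ is nondegenerate, so we are back in the case $t=2$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Quasi-Homogeneous Singularities}

Let $w\in\C[x_1,\ldots,x_n]$ be quasi-homogeneous with positive weights and an isolated critical point. Let $G$ be the group generated by the grading $\gm$ and a finite group of diagonal symmetries of $w$. Then $\ker\chi$ is finite, and $(\A^n,G,w)$ is a toric LG model with proper critical locus. Its category is FCY by \cite[Theorem 1.3]{FK}.

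\begin{corollary}
The category $\Dabs[\A^n,G,w]$ has a rational Fano host in each of the following cases:
\begin{enumerate}
\item $w$ is nondegenerate, for instance general of degree $\chi$;
\item $w$ is an invertible polynomial;
\item each variable has a power of degree $\chi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (1) is Theorem~\ref{thm:LG}.

In case (2), the exponent vectors of $w$ are linearly independent. A common zero in the torus of the functions $x_i\partial_iw_\Gamma$ would give a nontrivial linear relation among them. So $w$ is nondegenerate.

In case (3), the space $\widehat G_\R$ is a line and all the degrees are positive. The stack in Proposition~\ref{prop:hyper} is therefore $[(\A^{n+2m}\setminus0)/G]$, after the extension of $G$ made there. It is projective. The bundle $\cO(\chi)$ is ample, and it is generated by the given powers of the $x_i$ together with the $u_i^2$ and $v_i^2$. Apply Proposition~\ref{prop:assemble}(2).
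\end{proof}

Case (2) contains all Berglund-H\"ubsch-Krawitz orbifolds. With $G=\gm$, case (3) contains every isolated singularity whose weights divide its degree, whatever the coefficients.

\subsection{Calabi-Yau Orbifolds and Weighted Complete Intersections}

Take a nef partition of a reflexive polytope, and a projective simplicial crepant refinement of the associated fan. General sections of the line bundles of the partition cut out a smooth substack of the Cox stack, the Batyrev-Borisov Calabi-Yau orbifold. By Theorem~\ref{thm:CI}(1), its derived category has a rational Fano host. This holds in every dimension and codimension, whether or not the orbifold has a smooth crepant resolution.

Kiem and Lee constructed orbifold hosts for quasi-smooth weighted complete intersections \cite{KL}. Theorem~\ref{thm:CI} gives smooth hosts for the general member of every such family. It gives them for all quasi-smooth members when each weight divides each degree.

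\subsection{Free Quotients}

Let $\ell\geq5$ be prime, and let $\zeta\in\mu_\ell$ act on $\PP^3$ by $x_i\mapsto\zeta^ix_i$ for $1\leq i\leq4$. The fixed points are the four coordinate points, so the action is free on the Fermat surface of degree $\ell$. The quotient
\[
S_\ell=Z(x_1^\ell+x_2^\ell+x_3^\ell+x_4^\ell)\subset[\PP^3/\mu_\ell]
\]
is a smooth projective surface. By Theorem~\ref{thm:CI}, $\Db(S_\ell)$ has a rational Fano host $F_\ell$.

The surface $S_5$ is the classical Godeaux surface. It is among the varieties for which \cite{KL} gives an orbifold host and leaves the existence of a smooth one open. In particular, $\Db(F_5)$ contains the quasi-phantom category of \cite{BBS}.

Kiem and Lee also suggested that torsion in the Grothendieck group might obstruct the existence of smooth hosts. Let $\mathcal L$ be a line bundle of order $\ell$ on $S_\ell$. The class $[\mathcal L]-1$ is nilpotent, and it is nonzero because its determinant is nontrivial. Since $[\mathcal L]^\ell=1$, it is killed by a power of $\ell$. As $K_0(S_\ell)$ is a direct summand of $K_0(F_\ell)$, the Grothendieck group of the smooth rational Fano variety $F_\ell$ contains $\ell$-torsion.

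\end{document}
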